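\documentclass[centertags,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\bN{\mathbb N}
\def\cS{\mathcal S}
\def\cP{\mathcal P}

\title[Even gaps and ideals]{Counting numerical semigroups by even gaps:\\ a short proof via ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\em 2020 Math. Subj. Class.}: Primary 20M14; Secondary 05A15, 05A19}
\thanks{{\em Keywords}: numerical semigroup, genus, even gap, normalized ideal, closed set}

\begin{document}

\begin{abstract}
Let $N_\gamma(g)$ count the numerical semigroups with $g$ gaps, exactly $\gamma$ of them even. Bernardini and Torres proved that $N_\gamma(g)$ vanishes for $2g<3\gamma$, never exceeds the Bras-Amor\'os number $f_\gamma$, and equals $f_\gamma$ precisely when $g\geq 3\gamma$. We give a short, self-contained proof by comparing $N_\gamma(g)$ and $f_\gamma$ with the number of pairs formed by a semigroup of genus $\gamma$ and one of its normalized ideals. The same comparison determines $f_\gamma-N_\gamma(3\gamma-1)$ and gives $f_\gamma\geq(1+\sqrt3)^{\gamma-1}$. In particular $f_\gamma$ outgrows $\varphi^{2\gamma}$, where $\varphi$ is the golden ratio.
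\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The {\em gaps} of a set $X$ of nonnegative integers are the elements of $\bN_0\setminus X$, and $g(X)$ denotes their number. A set $S\subseteq\bN_0$ with $0\in S$, $S+S\subseteq S$ and $g(S)<\infty$ is a {\em numerical semigroup} of {\em genus} $g(S)$. We write $\cS_g$ for the family of those of genus $g$, and $n_g$ for its size. Zhai \cite{Zhai} proved that $n_g\varphi^{-g}$ has a finite positive limit, where $\varphi=(1+\sqrt5)/2$. A recent preprint of Liu \cite{Liu} gives a computer-assisted proof that $n_{g+1}\geq n_g$ for all $g$.

The monotonicity problem led Bernardini and Torres \cite{BT} to study the subfamily $\cS_\gamma(g)\subseteq\cS_g$ of semigroups with exactly $\gamma$ even gaps. Put $N_\gamma(g):=\#\cS_\gamma(g)$. Their main result \cite[Cor.~2.4, Cor.~3.4, Thm.~4.4]{BT} consists of three assertions, valid for all $g,\gamma\in\bN_0$:
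\begin{enumerate}
\item[(A)] $N_\gamma(g)=0$ if $2g<3\gamma$;
\item[(B)] $N_\gamma(g)\leq N_\gamma(3\gamma)$, with equality exactly when $g\geq3\gamma$;
\item[(C)] $N_\gamma(3\gamma)=f_\gamma$.
\end{enumerate}
Here $f_\gamma$ is a number defined by Bras-Amor\'os \cite{Amoros} in terms of closed sets; see Definition \ref{def4.1}.

The proof in \cite{BT} starts from two estimates of Torres \cite{Torres}. For $\gamma\geq1$, the largest even gap is at most $\min(4\gamma-2,4g-4\gamma)$, and the least odd element is at least $|2g-4\gamma|+1$. Each estimate needs a separate argument for $g<2\gamma$. They are used to check that shifting the odd elements, from genus $g$ to genus $3\gamma$ and back, preserves closure under addition. A second construction, with its own closure check, then gives (C). That construction comes from \cite{Amoros}, where it parametrizes the semigroups of large ordinarization number. Bernardini \cite{Bernardini} later described $\cS_\gamma(g)$ by lattice points of polytopes, quoting (A) and (B).

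The proof given here uses neither estimate, and it does not pass from one genus to another. We map $\cS_\gamma(g)$ to a set $\cP_\gamma$ that does not depend on $g$, by recording the even part of a semigroup and its odd part {\em up to translation}. Nothing is lost, because the genus determines the translation. The same gap count shows that for $g\geq3\gamma$ the odd part starts beyond $2\gamma$, and then closure under addition is automatic.

The ingredients are known. Building a semigroup from its half and an ideal is the numerical duplication of D'Anna and Strazzanti \cite{DS}. Strazzanti \cite[Prop.~3.3, Lemma~4.8]{Str1} showed that every numerical semigroup arises in this way from an ideal with minimum zero; such ideals are studied in \cite{BK}, \cite{CDG}. The pairing argument for (A) is also his \cite[Thm.~2.1]{Str2}. Our contribution is the observation that $f_\gamma$ counts these ideals, and the derivation of (B) and (C) from the single gap count (\ref{eq3.2}). No result from the literature is assumed in the proofs.

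Section \ref{s2} contains the one lemma we need and the proof of (A). Assertions (B) and (C) are proved in Sections \ref{s3} and \ref{s4}. Section \ref{s5}, which is not needed for (A)--(C), gives two further consequences. One of them rules out the asymptotic behaviour $f_\gamma\sim\varphi^{2\gamma}$ proposed in \cite[Sect.~5]{BT}.

\section{On the gaps of semigroups and ideals}\label{s2}

All intervals are intervals of integers, and $2X:=\{2x:x\in X\}$.

\begin{definition}\label{def2.1}
A {\em normalized ideal} of a numerical semigroup $T$ is a set $I\subseteq\bN_0$ such that $0\in I$ and $I+T\subseteq I$. We put
$$
\cP_\gamma:=\{(T,I): T\in\cS_\gamma,\ I\text{ is a normalized ideal of }T\}\,.
$$
\end{definition}

For $(T,I)\in\cP_\gamma$ we have $T\subseteq I$, and hence $g(I)\leq\gamma$. The next lemma is the classical argument for bounding the largest gap of a semigroup, applied to an ideal.

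\begin{lemma}\label{lemma2.1}
Let $(T,I)\in\cP_\gamma$ and let $x$ be a gap of $I$. Then at most $\gamma$ elements of $I$ are smaller than $x$, and $x<2\gamma$.
\end{lemma}

\begin{proof}
If $i\in I$ and $i<x$, then $x-i$ is one of the $\gamma$ gaps of $T$, since otherwise $x\in I+T\subseteq I$. Thus $[0,x]$ consists of at most $\gamma$ elements of $I$ and at most $\gamma$ gaps of $I$, so $x+1\leq2\gamma$.
\end{proof}

Taking $I=T$ we get
\begin{equation}\label{eq2.1}
[2\gamma,\infty)\subseteq T\quad\text{for every }T\in\cS_\gamma\,.
\end{equation}
In particular $\cP_\gamma$ is finite. A similar reflection proves (A), and we include the converse.

\begin{proposition}[cf. \cite{Torres}, \cite{Str2}]\label{prop2.1}
We have $N_\gamma(g)>0$ if and only if $2g\geq3\gamma$.
\end{proposition}

\begin{proof}
Let $S\in\cS_\gamma(g)$. We may assume $\gamma\geq1$, so $S$ has an even gap $\ell\geq2\gamma$. For each odd $x\in[1,\ell]$, at least one of $x$ and $\ell-x$ is a gap. Hence at least half of these $\ell/2$ odd numbers are gaps, and $g-\gamma\geq\ell/4\geq\gamma/2$.

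Conversely, let $2g\geq3\gamma$. Remove from $\bN_0$ the first $\gamma$ positive even numbers and the first $g-\gamma$ odd ones. All positive numbers that remain exceed $\gamma$. An even sum of two of them therefore exceeds $2\gamma$, while an odd sum exceeds its odd summand. So the remaining set belongs to $\cS_\gamma(g)$.
\end{proof}

\section{On the families $\cS_\gamma(g)$ and $\cP_\gamma$}\label{s3}

Let $S\in\cS_\gamma(g)$, let $o$ be its least odd element, and put
$$
T:=\{t\in\bN_0:2t\in S\}\,,\qquad I:=\{i\in\bN_0:o+2i\in S\}\,.
$$
Then $g(T)=\gamma$ and $0\in T\cap I$, while $S+S\subseteq S$ gives $T+T\subseteq T$ and $I+T\subseteq I$. Thus we have a map
$$
\pi_g:\cS_\gamma(g)\to\cP_\gamma\,,\quad S\mapsto(T,I)\,.
$$
By construction
\begin{equation}\label{eq3.1}
S=2T\cup(o+2I)\,.
\end{equation}
A set of this form has $\gamma$ even gaps, $(o-1)/2$ odd gaps below $o$, and $g(I)$ odd gaps above $o$. Hence having $g$ gaps in all is equivalent to
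\begin{equation}\label{eq3.2}
o=2\bigl(g-\gamma-g(I)\bigr)+1\,.
\end{equation}

\begin{theorem}\label{thm3.1}
Let $g,\gamma\in\bN_0$. Then $\pi_g$ is one-to-one, and it is onto exactly when $g\geq3\gamma$.
\end{theorem}

\begin{proof}
The pair $(T,I)$ determines $o$ by (\ref{eq3.2}), and then $S$ by (\ref{eq3.1}). So $\pi_g$ is one-to-one.

Let $g\geq3\gamma$. Given $(T,I)\in\cP_\gamma$, define $o$ by (\ref{eq3.2}) and $S$ by (\ref{eq3.1}). Since $g(I)\leq\gamma$, we have $o>2\gamma$. A sum of two elements of $S$ with an even summand lies in $S$, because $T+T\subseteq T$ and $I+T\subseteq I$. A sum of two odd elements is $2(o+i+j)$ with $i,j\in I$, and it lies in $2T$ by (\ref{eq2.1}). Thus $S\in\cS_\gamma(g)$ and $\pi_g(S)=(T,I)$.

Let $g<3\gamma$, and let $H\in\cS_\gamma$ be the semigroup with gaps $1,3,\ldots,2\gamma-1$. If $\pi_g(S)=(H,H)$, then $o=2(g-2\gamma)+1<2\gamma$ is a gap of $H$. But $2o\in S$ means that $o\in H$. So $\pi_g$ misses $(H,H)$.
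\end{proof}

As $\cP_\gamma$ is finite, assertion (B) follows.

\begin{corollary}\label{cor3.1}
We have $N_\gamma(g)=\#\cP_\gamma$ for $g\geq3\gamma$, and $N_\gamma(g)<\#\cP_\gamma$ for $g<3\gamma$.
\end{corollary}

\begin{remark}\label{rem3.1}
By (\ref{eq3.2}), the map $\pi_{3\gamma}^{-1}\circ\pi_g:\cS_\gamma(g)\to\cS_\gamma(3\gamma)$ keeps the even elements of a semigroup and subtracts $2g-6\gamma$ from the odd ones. It is therefore the translation map of \cite{BT}. So we also recover \cite[Lemma~3.2, Thm.~3.3]{BT}: that map is well defined and injective, and it is bijective exactly for $g\geq3\gamma$. The pair $(H,H)$ corresponds to the obstruction used there, the semigroup generated by $4$ and $2\gamma+1$.
\end{remark}

\begin{remark}\label{rem3.2}
The closure check above describes the image of $\pi_g$ for every $g$. A pair $(T,I)$ belongs to it if and only if $o+I+I\subseteq T$, where $o$ is given by (\ref{eq3.2}). Note that this inclusion forces the odd number $o$ to be positive.
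\end{remark}

\begin{example}\label{ex3.1}
Let $\gamma=2$. The semigroup with gaps $1,2$ has four normalized ideals, with gap sets $\emptyset$, $\{1\}$, $\{2\}$, $\{1,2\}$. The condition in Remark \ref{rem3.2} reads $o\geq3$, so these pairs occur from genus $3,4,4,5$ on, respectively. The semigroup with gaps $1,3$ has three normalized ideals, with gap sets $\emptyset$, $\{1\}$, $\{1,3\}$. Now the condition is $o\geq5$, and the pairs occur from genus $4,5,6$ on. Hence $N_2(3)=1$, $N_2(4)=4$, $N_2(5)=6$, and $N_2(g)=7$ for $g\geq6$.
\end{example}

\section{On closed sets and the sequence $f_\gamma$}\label{s4}

For a finite nonempty set $B\subseteq\bN_0$, put $\overline B:=B\cup(\max B,\infty)$.

\begin{definition}[\cite{Amoros}]\label{def4.1}
Let $T$ be a numerical semigroup. The set $B$ is {\em $T$-closed} if $B+T\subseteq\overline B$. Write $C(T,k)$ for the family of $T$-closed sets of size $k$ that contain $0$, and set
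$$
f_\gamma:=\sum_{T\in\cS_\gamma}\#C(T,\gamma+1)\,.
$$
\end{definition}

\begin{theorem}\label{thm4.1}
For $T\in\cS_\gamma$, the map $B\mapsto\overline B$ is a bijection from $C(T,\gamma+1)$ onto the set of normalized ideals of $T$.
\end{theorem}

\begin{proof}
The inclusion $B+T\subseteq\overline B$ is equivalent to $\overline B+T\subseteq\overline B$. So a finite set $B$ containing $0$ is $T$-closed if and only if $\overline B$ is a normalized ideal. The map is injective, because $B$ consists of the $\gamma+1$ smallest elements of $\overline B$. Finally, let $I$ be a normalized ideal and let $B$ consist of its $\gamma+1$ smallest elements. By Lemma \ref{lemma2.1} no gap of $I$ exceeds $\max B$, so $I=\overline B$.
\end{proof}

Summing over $T$ and using Corollary \ref{cor3.1} we obtain (C). This completes the proof of the theorem of Bernardini and Torres.

\begin{corollary}\label{cor4.1}
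For every $\gamma\in\bN_0$ we have $f_\gamma=\#\cP_\gamma=N_\gamma(3\gamma)$.
\end{corollary}

\section{Further consequences for the sequence $f_\gamma$}\label{s5}

We first compute the deficit in (B) just below the threshold. For $\gamma\geq1$, a semigroup $T\in\cS_\gamma$ is called {\em symmetric} if $2\gamma-1\notin T$.

\begin{proposition}\label{prop5.1}
For $\gamma\geq1$, the difference $f_\gamma-N_\gamma(3\gamma-1)$ is the number of symmetric semigroups of genus $\gamma$.
\end{proposition}

\begin{proof}
We count the pairs $(T,I)$ missed by $\pi_{3\gamma-1}$. Here (\ref{eq3.2}) reads
$$
o=2\gamma-1+2\,\#(I\setminus T)\,.
$$
By (\ref{eq2.1}) every integer larger than $o$ lies in $T$, so the condition in Remark \ref{rem3.2} reduces to $o\in T$. It fails exactly when $I=T$ and $2\gamma-1\notin T$.
\end{proof}

For instance, \cite[Table~1]{BT} gives the differences $1,1,2,3,3,6,8,7,15$ for $\gamma=1,\ldots,9$.

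Next we bound $f_\gamma$ from below. We use the semigroups behind Zhao's Fibonacci lower bound for $n_g$ \cite{Zhao}, together with their most evident ideals (cf. \cite{BK}, \cite{CDG}).

\begin{proposition}\label{prop5.2}
For every $\gamma\in\bN_0$ we have $f_\gamma\geq(1+\sqrt3)^{\gamma-1}$. In particular
$$
\lim_{\gamma\to\infty}\frac{f_\gamma}{\varphi^{2\gamma}}=\infty\,.
$$
\end{proposition}

\begin{proof}
Take a word $(a_1,\ldots,a_k)\in\{1,2\}^k$, of any length $k\geq0$, whose letters sum to $\gamma$. Let $T$ be the set whose gaps are $1,\ldots,k$ and the numbers $k+1+j$ with $a_j=2$. Its least positive element is $k+1$ and its gaps are smaller than $2(k+1)$. Hence $T\in\cS_\gamma$, and $T$ determines the word. Each of the $2^k$ sets $\bN_0\setminus A$ with $A\subseteq[1,k]$ is a normalized ideal of $T$.

By Corollary \ref{cor4.1} we get $f_\gamma\geq u_\gamma$, where $u_\gamma$ is the sum of $2^k$ over all such words. We have $u_0=1$ and $u_1=2$, and removing the last letter gives $u_\gamma=2u_{\gamma-1}+2u_{\gamma-2}$ for $\gamma\geq2$. The number $\rho=1+\sqrt3$ satisfies $\rho^2=2\rho+2$, so $u_\gamma\geq\rho^{\gamma-1}$ by induction. The limit follows from $\rho>2.7>\varphi^2$.
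\end{proof}

Thus property (D) of \cite[Sect.~5]{BT}, namely $f_\gamma\sim\varphi^{2\gamma}$, fails even up to a constant factor.

\end{document}
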